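\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\a{\alpha}\def\be{\beta}\def\la{\lambda}\def\k{\kappa}
\def\z{\zeta}\def\ep{\varepsilon}\def\n{\nabla}\def\f{\frac}
\def\lan{\langle}\def\ran{\rangle}\def\R{\mathbb R}\def\Sy{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A sharp pinching theorem on complete minimal submanifolds in the
Euclidean spheres via Ky Fan sums of fundamental matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$, $n\geq5$, be a complete minimal submanifold of a unit sphere, of any
codimension, and let $\la_1\geq\la_2\geq\cdots$ be the eigenvalues of its
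fundamental matrix. We show that if $\la_1+\cdots+\la_{n+1}\leq n$, then $M$ is a
great sphere, a generalized Clifford torus or a Veronese manifold. In these
dimensions this contains both the pinching theorem of Liu--Yang and the sharp
first gap theorem of Ge--Jia--Li, and it removes their compactness assumption.
The constant $n$ is optimal, and the statement is false for $n=4$. We first
establish a Simons type integral inequality, and then determine its equality case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper strengthens the pinching theorem of H. Liu and L. Yang
\cite{L-Y1,L-Y2} for minimal submanifolds $M^n\subset S^{n+m}$ of the unit sphere.

The subject begins with J. Simons \cite{S}, who found a gap for the squared norm
$|B|^2$ of the second fundamental form of a compact minimal submanifold.
Chern--do Carmo--Kobayashi \cite{C-D-K} and B. Lawson \cite{L} identified the
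borderline examples. Li--Li \cite{L-L} and Chen--Xu \cite{C-X} obtained the
pinching constant $\f{2n}3$ in all codimensions. Their theorem has since been
sharpened in two directions.

The first direction uses the \emph{fundamental matrix}
$S=\big(\tr(A^\a A^\be)\big)$, where the $A^\a$ are the shape operators of an
orthonormal normal frame. We write its eigenvalues as
$\la_1\geq\la_2\geq\cdots\geq0$ and continue this sequence by zeros.
Z. Q. Lu \cite{Lu} proved rigidity when $|B|^2+\la_2\leq n$. Liu--Yang
\cite{L-Y1,L-Y2} showed that a compact minimal submanifold with
\begin{equation}\label{LY}
\sum_{\a=1}^n\la_\a+\la_2\leq n
\end{equation}
is totally geodesic, a generalized Clifford torus or a Veronese manifold.

The second direction raises the constant for $|B|^2$ when $n\geq3$. After the
improvements of Li--Zhao \cite{L-Z}, L. Lei \cite{Lei} and Xu--Zhao \cite{X-Z},
Ge--Jia--Li \cite{G-J-L} reached the optimal value. A compact minimal submanifold
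with $n\geq3$ and
\begin{equation}\label{GJL}
|B|^2=\sum_\a\la_\a\leq n
\end{equation}
is totally geodesic, a generalized Clifford torus, or, for $n=4$, the standard
$\mathbb{CP}^2\subset S^7$. Their algebraic estimates rest on sum-of-squares
certificates found and verified by computer.

Neither of \eqref{LY} and \eqref{GJL} implies the other. The first counts $\la_2$
twice. The second counts all eigenvalues, of which about $\f{n^2}2$ may be
nonzero. In the present paper we replace both quantities by the Ky Fan sum
$$
\k:=\la_1+\la_2+\cdots+\la_{n+1},
$$
which does not exceed either of them. The first part of the paper proves the
following inequality, where $\Ric_0$ is the traceless Ricci tensor.

\begin{thm}\label{thm:integral}
Every compact minimal submanifold $M^n\subset S^{n+m}$ with $n\geq5$ satisfies
$$
\int_M(\k-n)\left(\f{n-2}{2(n+3)}|B|^4+|\Ric_0|^2\right)
\geq\f1{432}\int_M|B|^2|\n B|^2 .
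$$
\end{thm}

We multiply Simons' identity by $|B|^2$ and combine it with the classical
commutation formula for symmetric $2$-tensors (see \cite{B-E}), applied to
$\sum_\a(A^\a)^2$. The idea of correcting Simons' identity by the divergence of a
field of type $B^3\n B$ comes from \cite{L-Z,G-J-L}, and our field belongs to the
seven-parameter family of \cite{G-J-L}. A similar combination was used for
Legendrian submanifolds by Luo--Sun--Yin \cite{L-S-Y}. The main new step is
Proposition \ref{pro:alg}, which bounds the resulting terms of degree six by means
of $\k$ alone. Its proof truncates the eigenvalues at the level $\la_{n+1}$ and
needs no computer.

The second part of the paper treats noncompact submanifolds and the equality
case. The condition $\k\leq n$ makes the Ricci curvature nonnegative, and the
splitting theorem then allows us to integrate without compactness. We arrive at
the following rigidity theorem.

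\begin{thm}\label{thm:main}
Let $M^n\to S^{n+m}$ be a complete connected minimal immersion with $n\geq5$.
Suppose that
$$
\sum_{\a=1}^{n+1}\la_\a\leq n
$$
at every point. Then, up to isometries of the sphere and totally geodesic
inclusions, $M$ covers one of the following:
\begin{itemize}
\item a great sphere, where all $\la_\a$ vanish;
\item a generalized Clifford torus, where $\la_1\equiv n$ and $\la_2\equiv0$;
\item a Veronese manifold, where exactly $\f{(n-1)(n+2)}2$ eigenvalues are
nonzero, all equal to $\f n{n+1}$.
\end{itemize}
\end{thm}

The sharpness of these results is discussed in Section \ref{sec:examples}.
Theorem \ref{thm:main} is false for $n=2$ and $n=4$. We expect it to hold for
$n=3$, and for $n=4$ once $\mathbb{CP}^2$ is added to the list. These two cases
are not settled here.

\section{Preliminaries}

\subsection{Notation and Simons' identity}

Let $M^n\to S^{n+m}$ be a minimal immersion. In local orthonormal frames we write
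$A^\a=(h^\a_{ij})$ and $\n B=(h^\a_{ijk})$. By minimality and the Codazzi
equations, $h^\a_{ijk}$ is symmetric and traceless in $i,j,k$. Matrices carry the
inner product $\lan X,Y\ran=\tr(XY^T)$.

Fix $x\in M$, and let $\Sy$ be the space of traceless symmetric endomorphisms of
$T_xM$. Its dimension is $N=\f{(n-1)(n+2)}2$. The operator
$Y\mapsto\sum_\a\lan A^\a,Y\ran A^\a$ on $\Sy$ has the same nonzero eigenvalues as
$S$. Choose an orthonormal eigenbasis $Y_1,\ldots,Y_N$ of $\Sy$, with eigenvalues
$\la_1\geq\cdots\geq\la_N$. Then
$\sum_\a A^\a\otimes A^\a=\sum_\a\la_\a Y_\a\otimes Y_\a$. Put
$$
s=|B|^2=\sum_\a\la_\a,\qquad P=\sum_\a(A^\a)^2=\sum_\a\la_\a Y_\a^2,\qquad
P_0=P-\f snI,\qquad \rho=\|P_0\|.
$$
The Gauss equations give $\Ric=(n-1)I-P$, so $\rho=|\Ric_0|$. We also need the
nonnegative numbers
$$
q_\a=\la_\a+\sum_\be\la_\be\|[Y_\a,Y_\be]\|^2,\qquad
r_\a=\lan Y_\a,P_0\ran^2+\f12\|[Y_\a,P_0]\|^2 .
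$$
Simons' identity \cite{S,C-D-K} now reads
\begin{equation}\label{simons}
\f12\Delta s=|\n B|^2+ns-\sum_\a\la_\a q_\a .
\end{equation}
If $X\in\Sy$ has eigenvalues $x_i$, then
$\sum_\a\|[Y_\a,X]\|^2=\sum_{i<j}(x_i-x_j)^2=n\|X\|^2$. Hence
\begin{equation}\label{traces}
\sum_{\a=1}^Nq_\a=(n+1)s,\qquad \sum_{\a=1}^Nr_\a=\Big(1+\f n2\Big)\rho^2 .
\end{equation}
Throughout the paper we use the constants
$$
\theta=\f{n-2}{2(n+3)},\qquad \chi=\f n{(n-2)^2}.
$$

\subsection{Two lemmas on traceless symmetric matrices}

For a unit vector $Y\in\Sy$, set
$$
\z=\tr Y^3,\qquad Z=Y^2-\z Y-\f1nI,\qquad \xi=\|Z\|.
$$
Then $Z\in\Sy$, $Z\perp Y$, and $\tr Y^4=\xi^2+\z^2+\f1n$. The first lemma is a
case of the higher Newton inequalities of S. Rosset \cite{R}. We include the
short proof.

\begin{lem}\label{lem:newton}
For $n\geq4$,
$$
\f{2n}{n-2}\,\xi^2+\f{n(n-1)}{(n-2)^2}\,\z^2\leq1 .
$$
\end{lem}

\begin{proof}
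Let $\sigma_k=\binom nkH_k$ be the elementary symmetric functions of the
eigenvalues $y_i$ of $Y$. Then
$$
\sigma_1=0,\qquad\sigma_2=-\tfrac12,\qquad\sigma_3=\tfrac13\z,\qquad
\sigma_4=\tfrac18(1-2\tr Y^4).
$$
Differentiating $\prod_i(x+y_i)$ exactly $n-4$ times, we see that
$x^4+6H_2x^2+4H_3x+H_4$ has only real roots. If $H_4\neq0$, the same is true of the
reversed polynomial, and therefore of its derivative $4x(H_4x^2+3H_3x+3H_2)$. So
$4H_2H_4\leq3H_3^2$, which is also clear when $H_4=0$. This says that
$2\tr Y^4-1\leq\f{n-3}{n-2}\z^2$, and the lemma follows.
\end{proof}

Write $Y*Y'=\f12(YY'+Y'Y)$. For orthonormal $Y,Y'\in\Sy$ this matrix is traceless,
and it decomposes orthogonally as
\begin{equation}\label{jordan}
Y*Y'=gY'+g'Y+\Upsilon,\qquad g=\tr(YY'^2),\quad g'=\tr(Y'Y^2).
\end{equation}
The second lemma is needed only in dimension five.

\begin{lem}\label{lem:five}
If $n=5$ and $Y,Y'\in\Sy$ are orthonormal, then
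$$
\Big(g-\f\z4\Big)^2+\|\Upsilon\|^2>\f9{100}\Big(\z^2-\f7{20}\Big).
$$
\end{lem}

\begin{proof}
We may assume $\z^2\geq\f7{20}$ and, changing the sign of $Y$ if necessary,
$\z>0$. Put $\delta=(\z^2-\f7{20})^{1/2}$. Lemma \ref{lem:newton} gives
\begin{equation}\label{xi5}
\xi^2\leq\f23\Big(\f1{10}-\delta^2\Big).
\end{equation}
Let $T$ be the self-adjoint operator on $\Sy\cap Y^\perp$ which sends $X$ to the
projection of $Y*X$ onto this space. The left side of the claimed inequality is
$\|(T-\f\z4)Y'\|^2$. So it suffices to prove $|e-\f\z4|>\f3{10}\delta$ for every
eigenvalue $e$ of $T$.

Write $Y=\diag(y_1,\ldots,y_5)$ with $y_1\geq\cdots\geq y_5$, and let
$a=\sum_{y_i>0}y_i^2$. At most four $y_i$ are negative, so the power mean
inequality gives $\z\leq a^{3/2}-\f12(1-a)^{3/2}$. The right side increases with
$a$, and at $a=\f34$ it equals $\f{6\sqrt3-1}{16}<\sqrt{7/20}$. Hence $a>\f34$. If
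at most three $y_i$ were negative, then $\tr Y=0$ would give
$1-a\geq\f13(\sum_{y_i>0}y_i)^2\geq\f a3$, a contradiction. Therefore
$$
y_1>0>y_2,\qquad \tfrac34<y_1^2\leq\tfrac45 .
$$

The eigenvalues of $T$ are the numbers $\f12(y_i+y_j)$ with $i<j$, together with
those belonging to diagonal eigenvectors. If $X=\diag(x_i)$ is a unit eigenvector,
Bessel's inequality gives $\f15+y_1^2+x_1^2\leq1$, so
$e=\sum_iy_ix_i^2\leq y_1x_1^2<\f1{20}$. If $e=\f12(y_i+y_j)$ with $i,j\geq2$, then
$e<0$. In both cases
$$
\f\z4-e>\f14\sqrt{\f7{20}}-\f1{20}>0.097>\f3{10}\sqrt{\f1{10}}\geq\f3{10}\delta .
$$

There remain the eigenvalues $e=\f12(y_1+y_j)\geq\f u2$, where $u=y_1+y_5$. Put
$d=y_1-y_5$. Since $1\leq y_1^2+|y_5|\sum_{j\geq2}|y_j|=y_1d$, we have
$d^2\geq\f54$. The matrix $F=\diag(1,0,0,0,-1)$ satisfies $\lan F,Y\ran=d$ and
$\lan F,Z\ran=d(u-\z)$. As $Z\perp Y$, it follows that
$d^2(u-\z)^2\leq(2-d^2)\xi^2$. By \eqref{xi5},
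$$
(u-\z)^2\leq\f35\xi^2\leq\f25\Big(\f1{10}-\delta^2\Big).
$$
The Cauchy inequality now yields
$$
\Big(|u-\z|+\f35\delta\Big)^2\leq\Big(\f25+\f9{25}\Big)\f1{10}<\f7{80}\leq\f{\z^2}4 .
$$
Thus $u>\f\z2+\f35\delta$, and so $e-\f\z4>\f3{10}\delta$.
\end{proof}

\subsection{Examples and sharpness}\label{sec:examples}

The generalized Clifford tori are the hypersurfaces
$$
M_{p,n-p}=S^p\Big(\sqrt{\tfrac pn}\Big)\times S^{n-p}\Big(\sqrt{\tfrac{n-p}n}\Big),
\qquad 1\leq p\leq n-1.
$$
They have $\la_1=n$ and $\la_2=0$. The Veronese manifold is the image of the
standard minimal immersion, by quadratic harmonics, of the $n$-sphere of curvature
$\f n{2(n+1)}$. It has $\la_1=\cdots=\la_N=\f n{n+1}$ (see \cite{L-Y2}). For
$n\geq3$, both families satisfy $\k\equiv n$. We add four observations.
\begin{enumerate}
\item[(i)] The bound $n$ in Theorem \ref{thm:main} cannot be raised. T. Otsuki's
rotational minimal hypersurfaces \cite{O} near $M_{1,n-1}$ have $\sup\k$
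arbitrarily close to $n$.
\item[(ii)] On the Veronese manifold, Theorem \ref{thm:integral} fails if the
coefficient of any one of $\la_1,\ldots,\la_{n+1}$ in $\k$ is lowered.
\item[(iii)] The standard $\mathbb{CP}^2\subset S^7$ has
$\la_1=\la_2=\la_3=\f43$ \cite[Table 1]{L-Y2}, so $\k\equiv4$. For $n=2$, every
minimal $2$-sphere of constant curvature has $\k=|B|^2<2$. Hence Theorem
\ref{thm:main} fails in dimensions $4$ and $2$.
\item[(iv)] The condition $\k\leq n$ admits spectra which violate both \eqref{LY}
and \eqref{GJL}. For $n\geq5$, one example is $\la_1=\la_2=\f n4$,
$\la_3=\cdots=\la_{n+2}=\f n{2(n-1)}$, with all other eigenvalues zero.
\end{enumerate}

\section{An inequality for the eigenvalues of the fundamental matrix}

This section is purely algebraic. Its purpose is to prove the following estimate.

\begin{pro}\label{pro:alg}
For $n\geq5$,
\begin{equation}\label{alg}
\sum_\a\la_\a(\theta sq_\a+r_\a)\leq\k(\theta s^2+\rho^2).
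\end{equation}
If equality holds and $s>0$, then $\la_2=\cdots=\la_{n+1}$, and $q_\a=0$ for every
$\a\leq N$ with $\la_\a<\la_{n+1}$.
\end{pro}

We may assume $s>0$. Let $\Phi$ be the left side of \eqref{alg} minus the right
side, divided by $\theta s$. Denote by $\z_\a,Z_\a,\xi_\a$ the quantities attached
to $Y_\a$, and put
$$
g_{\a\be}=\tr(Y_\a Y_\be^2),\qquad b_\a=\f{n-4}n-4\theta\xi_\a^2 .
$$
Multiplying Lemma \ref{lem:newton} by $\f{n-4}n$, we get
\begin{equation}\label{b}
b_\a\geq(1-\chi)\z_\a^2+\f{2(3n-16)}{(n-2)(n+3)}\,\xi_\a^2 .
\end{equation}

\subsection{Truncation of the eigenvalues}

Let
$$
t=\la_{n+1},\qquad \la'_\a=\max\{\la_\a-t,0\},\qquad \la''_\a=\min\{\la_\a,t\}.
$$
Then $\la_\a=\la'_\a+\la''_\a$ and $\k=\sum_\a\la'_\a+(n+1)t$. We use
$\la_\a\leq\la'_\a+t$ on the left side of \eqref{alg}, and apply \eqref{traces}.
This gives
\begin{equation}\label{trunc}
\Phi\leq\sum_\a\la'_\a\Big(q_\a-s-\f{\rho^2-r_\a}{\theta s}\Big)
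-\f{nt}{2\theta s}\rho^2 ,
\end{equation}
and the inequality is strict if $q_\a>0$ for some $\a$ with $\la_\a<t$.

We next distribute the last term of \eqref{trunc} among the indices $\a$. Put
$$
\tau=\sum_{\be=2}^N\la''_\be\leq(N-1)t,\qquad \ep=\f{\chi\tau}s .
$$
Note that $\tau=\sum_{\be\neq\a}\la''_\be$ whenever $\la'_\a>0$. The inequality
$\f43\chi(N-1)\leq\f n{2\theta}$ is equivalent to $n^2+n\geq10$. Hence
$\f43\ep\leq\f{nt}{2\theta s}$. The number
$\pi_\a=\lan Y_\a,P_0\ran=\la_\a\z_\a+\sum_{\be\neq\a}\la_\be g_{\a\be}$ satisfies
$$
\f43\pi_\a^2\geq4\la_\a\z_\a\pi_\a-3\la_\a^2\z_\a^2
=\la_\a\Big[s\z_\a^2+4\z_\a\sum_{\be\neq\a}\la_\be\Big(g_{\a\be}-\f{\z_\a}4\Big)\Big].
$$
Since $\rho^2\geq\sum_{\la'_\a>0}\f{\la'_\a}{\la_\a}\pi_\a^2$, we obtain
\begin{equation}\label{room}
\f{nt}{2\theta s}\rho^2\geq\ep\sum_\a\la'_\a
\Big[s\z_\a^2+4\z_\a\sum_{\be\neq\a}\la_\be\Big(g_{\a\be}-\f{\z_\a}4\Big)\Big].
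\end{equation}

\subsection{The contribution of a single eigenvector}

Fix $\a$, and choose a basis in which $Y_\a=\diag(y_i)$. Since $(y_i-y_j)^2\leq2$,
the term $\f12\|[Y_\a,P_0]\|^2$ is at most the squared norm of the off-diagonal
part of $P_0$. Hence $\rho^2-r_\a\geq\|X\|^2$, where $X$ is the component
orthogonal to $Y_\a$ of the diagonal part of $P_0$. The matrix $Z_\a$ is diagonal
and orthogonal to $Y_\a$, so $\lan Z_\a,X\ran=\lan Z_\a,P_0\ran$. From
$\|X-2\theta sZ_\a\|^2\geq0$ we get
\begin{equation}\label{r-est}
\f{\rho^2-r_\a}{\theta s}\geq4\lan Z_\a,P_0\ran-4\theta s\xi_\a^2 .
\end{equation}
For $\be\neq\a$,
$$
\|[Y_\a,Y_\be]\|^2+4\|Y_\a*Y_\be\|^2=4\tr(Y_\a^2Y_\be^2)
=4\lan Z_\a,Y_\be^2\ran+4\z_\a g_{\a\be}+\f4n .
$$
Multiplying by $\la_\be$, summing, and using $\lan Z_\a,Y_\a^2\ran=\xi_\a^2$, we find
$$
q_\a-s=4\lan Z_\a,P_0\ran-4\la_\a\xi_\a^2+\sum_{\be\neq\a}\la_\be
\Big(4\z_\a g_{\a\be}-4\|Y_\a*Y_\be\|^2-\f{n-4}n\Big).
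$$
Put $f_{\a\be}=4\z_\a g_{\a\be}-4\|Y_\a*Y_\be\|^2-b_\a$. Substituting the last
identity, \eqref{r-est} and \eqref{room} into \eqref{trunc} yields
$\Phi\leq\sum_\a\la'_\a R_\a$, where
$$
R_\a=-4(1-\theta)\la_\a\xi_\a^2-\ep s\z_\a^2+\sum_{\be\neq\a}\la_\be
\Big[f_{\a\be}-4\ep\z_\a\Big(g_{\a\be}-\f{\z_\a}4\Big)\Big].
$$

\begin{lem}\label{lem:row}
If $\la'_\a>0$, then
$$
R_\a\leq-4(1-\theta)\la'_\a\xi_\a^2+\sum_{\be\neq\a}\la'_\be
\Big[f_{\a\be}+4\chi\Big(g_{\a\be}-\f{\z_\a}4\Big)^2\Big].
$$
\end{lem}

\begin{proof}
We bound the bracket in $R_\a$ in two ways. Since
$\|Y_\a*Y_\be\|^2\geq g_{\a\be}^2$, maximizing over $g_{\a\be}$ shows that it is at
most
$$
(1-\ep+\ep^2)\z_\a^2-b_\a .
$$
By the arithmetic-geometric mean inequality it is also at most
$$
f_{\a\be}+4\chi\Big(g_{\a\be}-\f{\z_\a}4\Big)^2+\f{\ep^2}\chi\z_\a^2 .
$$
We apply the first bound with the weight $\la''_\be$ and the second with the weight
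$\la'_\be$. Since $\chi<1$,
$$
\f{\ep^2}\chi\sum_{\be\neq\a}\la'_\be\leq\f{\ep^2}\chi(s-\tau)
=\ep\tau\Big(1-\f\tau s\Big)\leq\ep(1-\ep)\tau .
$$
Also $\ep s=\chi\tau$ and $\la_\a=\la'_\a+t$. So $R_\a$ exceeds the claimed bound
by at most
$$
\tau\big[(1-\chi)\z_\a^2-b_\a\big]-4(1-\theta)t\xi_\a^2 .
$$
For $n\geq6$ this is nonpositive by \eqref{b}. For $n=5$ we have $\tau\leq13t$ and
$\theta=\f3{16}$, so by \eqref{b} it is at most
$(\f{13}{12}-\f{13}4)t\xi_\a^2\leq0$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:alg}}

Decompose $Y_\a*Y_\be=g_{\a\be}Y_\be+g_{\be\a}Y_\a+\Upsilon_{\a\be}$ as in
\eqref{jordan}. We sum Lemma \ref{lem:row} over $\a$, collect the terms $(\a,\be)$
and $(\be,\a)$, and use $4\z g-8g^2=\f12\z^2-8(g-\f\z4)^2$. The result is
\begin{equation}\label{pairs}
\Phi\leq-4(1-\theta)\sum_\a(\la'_\a)^2\xi_\a^2
+\sum_{\a<\be}\la'_\a\la'_\be\Gamma_{\a\be},
\end{equation}
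where
\begin{align*}
\Gamma_{\a\be}={}&\Big(\f12\z_\a^2-b_\a\Big)+\Big(\f12\z_\be^2-b_\be\Big)
-8\|\Upsilon_{\a\be}\|^2\\
&-(8-4\chi)\Big[\Big(g_{\a\be}-\f{\z_\a}4\Big)^2
+\Big(g_{\be\a}-\f{\z_\be}4\Big)^2\Big].
\end{align*}

\emph{The case $n\geq6$.} Here $1-\chi\geq\f58$, and the coefficient of $\xi_\a^2$
in \eqref{b} is positive. If $\z_\a=\xi_\a=0$, then $b_\a=\f{n-4}n>0$. So in all
cases $b_\a>\f12\z_\a^2$, and therefore $\Gamma_{\a\be}<0$.

\emph{The case $n=5$.} Here $8-4\chi=\f{52}9$, and Lemma \ref{lem:newton} gives
$$
\f12\z_\be^2-b_\be=\f12\z_\be^2+\f34\xi_\be^2-\f15\leq\f1{40}.
$$
Together with Lemma \ref{lem:five}, this shows that
$$
\Gamma_{\a\be}\leq\f34\xi_\a^2+\f12\Big(\z_\a^2-\f7{20}\Big)
-\f{50}9\Big[\Big(g_{\a\be}-\f{\z_\a}4\Big)^2+\|\Upsilon_{\a\be}\|^2\Big]
<\f34\xi_\a^2 .
$$
Since $\la'_6=0$, we have $\sum_{\be>\a}\la'_\be\leq4\la'_\a$. Hence \eqref{pairs}
gives $\Phi\leq(3-\f{13}4)\sum_\a(\la'_\a)^2\xi_\a^2$.

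In both cases $\Phi\leq0$, and $\Phi<0$ if $\la'_2>0$. The remaining assertion
about equality was noted after \eqref{trunc}. \qed

\section{Proof of Theorem \ref{thm:integral}}

In this section $M$ is any minimal submanifold with $n\geq5$. Repeated indices are
summed unless the range of summation is displayed.

\subsection{A divergence identity}

Put
$$
U_{i,jk}=h^\a_{il}h^\a_{ljk},\qquad w_k=U_{i,ik}=\tfrac12\n_ks .
$$
The tensor $U$ is symmetric and traceless in $j,k$, and
$$
\n_kP_{ij}=U_{i,jk}+U_{j,ik},\qquad \n_iP_{ik}=w_k .
$$
Consider the globally defined vector field
$$
V_i=\theta sw_i-P_{ik}w_k+P_{jk}\n_jP_{ik}.
$$
At a given point, take a frame diagonalizing $P$. Let $p_i$ be its eigenvalues,
and let $K_{ij}$ be the sectional curvatures of the coordinate planes. The Ricci
identity gives
$$
P_{jk}(\n_i\n_j-\n_j\n_i)P_{ik}=\sum_{i<j}K_{ij}(p_i-p_j)^2 .
$$
By the Gauss equations,
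$K_{ij}=1+\sum_\a\big(h^\a_{ii}h^\a_{jj}-(h^\a_{ij})^2\big)$ for each pair
$i\neq j$. Since $\tr A^\a=0$,
$$
\sum_{i<j}K_{ij}(p_i-p_j)^2
=n\rho^2-\sum_\a\Big(\lan A^\a,P_0\ran^2+\f12\|[A^\a,P_0]\|^2\Big)
=n\rho^2-\sum_\a\la_\a r_\a .
$$
Combining these formulas with \eqref{simons}, we obtain
\begin{equation}\label{div}
\dv V=G+n(\theta s^2+\rho^2)-\sum_\a\la_\a(\theta sq_\a+r_\a),
\end{equation}
where
$$
G=\theta s|\n B|^2+(2\theta-1)|w|^2+\n_iP_{jk}\n_jP_{ik}.
$$

\subsection{Positivity of the gradient terms}

\begin{lem}\label{lem:grad}
We have $G\geq\f1{432}s|\n B|^2$.
\end{lem}

\begin{proof}
Decompose $U=U^{(1)}+U^{(2)}+U^{(3)}$ orthogonally, where
$$
U^{(1)}_{i,jk}=\f n{(n-1)(n+2)}
\Big(\delta_{ij}w_k+\delta_{ik}w_j-\f2n\delta_{jk}w_i\Big).
$$
Here $U^{(2)}$ and $U^{(3)}$ are totally traceless, $U^{(2)}$ has vanishing cyclic
sum, and $U^{(3)}$ is totally symmetric. Then
$$
\n_iP_{jk}\n_jP_{ik}=|U|^2+3U_{i,jk}U_{j,ik}
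=\f{5n-6}{(n-1)(n+2)}|w|^2-\f12|U^{(2)}|^2+4|U^{(3)}|^2 .
$$
The total coefficient of $|w|^2$ in $G$ is thus
$\f{n-2}{n+3}-\f{(n-2)^2}{(n-1)(n+2)}$, which is positive. Hence
\begin{equation}\label{G}
G\geq\theta s|\n B|^2-\f12|u|^2,\qquad u:=U^{(2)}.
\end{equation}

Let $\mu=\f53$ if $n=5$, and $\mu=2-\f1{n-1}$ if $n\geq6$. For a symmetric matrix
$A$, let $\sigma(A)$ be the symmetrization of the tensor $A_{il}u_{l,jk}$. We claim
that
\begin{equation}\label{sigma}
|\sigma(A)|^2\leq\f{2\mu}9\|A\|^2|u|^2 .
\end{equation}
To prove this, suspend the summation convention and take $A=\diag(a_i)$. Then
$$
\sigma_{ijk}=\tfrac13(a_iu_{i,jk}+a_ju_{j,ik}+a_ku_{k,ij}).
$$
By the Cauchy inequality, the components with three distinct indices satisfy
\eqref{sigma} with the smaller constant $\f13$. Also $u_{k,kk}=\sigma_{kkk}=0$.

Now fix $k$, and put $x_i=u_{i,ik}$ for $i\neq k$. Then $u_{k,ii}=-2x_i$ and
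$\sum_{i\neq k}x_i=0$. The components with indices $i,i,k$ contribute
$6\sum_{i\neq k}x_i^2$ to $|u|^2$, and $\f43\sum_{i\neq k}(a_i-a_k)^2x_i^2$ to
$|\sigma|^2$. We may assume that some $x_i$ is nonzero. The numbers
$\nu_i=x_i^2/\sum_{j\neq k}x_j^2$ have sum $1$, and $\nu_i\leq\f{n-2}{n-1}$. From
$$
\nu_i(a_i-a_k)^2\leq\mu a_i^2+\f{\mu\nu_i}{\mu-\nu_i}a_k^2
$$
we see that \eqref{sigma} holds as soon as
$\sum_{i\neq k}\f{\nu_i}{\mu-\nu_i}\leq1$. For $n\geq6$ this is true because
$\mu-\nu_i\geq1$. For $n=5$ the sum is a convex function of $\nu$, so it is largest
at the vertex $(\f34,\f14,0,0)$, where it equals $\f9{11}+\f3{17}<1$. This proves
the claim.

By \eqref{sigma} and the Cauchy inequality,
$$
|u|^2=\lan U,u\ran=\sum_{\a,i,j,k}h^\a_{ijk}\,\sigma(A^\a)_{ijk}
\leq\Big(\f{2\mu}9s\Big)^{1/2}|\n B|\,|u| .
$$
So \eqref{G} gives $G\geq(\theta-\f\mu9)s|\n B|^2$. Finally, $\theta-\f\mu9$ equals
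$\f1{432}$ for $n=5$ and $\f1{45}$ for $n=6$, and it exceeds $\f1{36}$ for
$n\geq7$.
\end{proof}

Substituting Proposition \ref{pro:alg} and Lemma \ref{lem:grad} into \eqref{div},
we arrive at the pointwise inequality
\begin{equation}\label{pointwise}
\dv V\geq\f1{432}s|\n B|^2+(n-\k)(\theta s^2+\rho^2).
\end{equation}
Integration over a compact $M$ proves Theorem \ref{thm:integral}. \qed

\section{Complete minimal submanifolds and the proof of Theorem \ref{thm:main}}

Throughout this section, $M$ is complete, connected and minimal, with $n\geq5$ and
$\k\leq n$.

\subsection{Parallelism of the second fundamental form}

\begin{lem}\label{lem:line}
The Ricci curvature of $M$ is nonnegative. If a Riemannian covering of $M$ contains
a line, then $\n B\equiv0$, and this covering splits along the line as
$\R\times\Sigma$ with $\Sigma$ compact.
\end{lem}

\begin{proof}
Let $e$ be a unit tangent vector. The quadratic form $Y\mapsto|Ye|^2$ on $\Sy$ has
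the simple eigenvalue $\f{n-1}n$, with eigenvector $e\otimes e-\f1nI$. Its other
eigenvalues are $\f12$, of multiplicity $n-1$, and $0$. The trace inequality for
symmetric operators gives
$$
\lan Pe,e\ran=\sum_\a\la_\a|Y_\a e|^2
\leq\f{n-1}n\la_1+\f12\sum_{\a=2}^n\la_\a\leq n-1 .
$$
Hence $\Ric(e,e)\geq0$. Equality forces $\la_1=n$, $\la_2=0$, and $Y_1$
proportional to $e\otimes e-\f1nI$. In that case $\Ric=\f{n(n-2)}{n-1}I$ on
$e^\perp$.

By the Cheeger--Gromoll theorem \cite{C-G}, a covering which contains a line splits
along it as $\R\times\Sigma$. The equality case above then occurs at every point.
So $\Sigma$ is compact by Myers' theorem. Moreover $s\equiv n$ and
$\sum_\a\la_\a q_\a\equiv n^2$, and \eqref{simons} gives $\n B\equiv0$.
\end{proof}

\begin{pro}\label{pro:parallel}
The second fundamental form of $M$ is parallel.
\end{pro}

\begin{proof}
It suffices to prove $s|\n B|^2\equiv0$. Indeed, $\n B$ then vanishes on $\{s>0\}$
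and on the interior of $\{s=0\}$, and the union of these sets is dense. For compact
$M$ we apply Theorem \ref{thm:integral}. So let $M$ be noncompact. By Lemma
\ref{lem:line}, we may assume that no Riemannian covering of $M$ contains a line.

Choose a unit speed ray $\gamma$. Since $s\leq Nn$, the immersion is locally a
graph over balls of a fixed radius, with uniform $C^2$ bounds. Elliptic regularity
for the minimal surface system then bounds all derivatives of $B$. A sequence of
complete pointed immersions into the sphere with such bounds has a subsequence
converging smoothly, in the pointed Cheeger--Gromov sense, to a complete immersion
\cite{Sm}. We apply this to $(M,\gamma(k))$ as $k\to\infty$. The limit is minimal,
satisfies $\k\leq n$, and contains a line obtained as a limit of $\gamma$. By Lemma
\ref{lem:line}, it is a product $\R\times\Sigma$ with $\Sigma$ compact, and its
second fundamental form is parallel.

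For large $k$ in the subsequence, the slice $\{0\}\times\Sigma$ therefore gives a
compact, connected, two-sided embedded hypersurface $\Sigma_k\subset M$ through
$\gamma(k)$. These hypersurfaces have uniformly bounded diameter and volume, and
$\sup_{\Sigma_k}|\n B|\to0$. The ray can meet $\Sigma_k$ only at a bounded distance
from $\gamma(k)$, where it is $C^1$-close to the limit line. So it crosses
$\Sigma_k$ exactly once, and transversally.

If $\Sigma_k$ did not separate $M$, the associated infinite cyclic covering would
have at least two ends, and so would contain a line. Thus $\Sigma_k$ separates $M$.
One side is bounded, since otherwise $M$ itself would contain a line. This must be
the side $\Omega_k$ containing $\gamma(0)$. As the distance from $\gamma(0)$ to
$\Sigma_k$ tends to infinity, every compact set lies in $\Omega_k$ for large $k$.
Finally $|V|\leq C|\n B|$ with $C$ depending only on $n$, so \eqref{pointwise}
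gives
$$
\f1{432}\int_{\Omega_k}s|\n B|^2\leq\int_{\Sigma_k}|V|\longrightarrow0 .
$$
Hence $s|\n B|^2\equiv0$.
\end{proof}

\subsection{Classification of the equality case}

By Proposition \ref{pro:parallel}, the eigenvalues $\la_\a$ are constant on $M$.

\begin{lem}\label{lem:spectra}
If $B\neq0$, then either $\la_1=n$ and $\la_2=0$, or
$\la_1=\cdots=\la_N=\f n{n+1}$.
\end{lem}

\begin{proof}
Both $V$ and $G$ vanish. So \eqref{div} and Proposition \ref{pro:alg} show that
$\k=n$ and that equality holds in \eqref{alg}. In particular
$\la_2=\cdots=\la_{n+1}=t$. If $t=0$, we are in the first case. Let $t>0$.

Suppose that $\la_N<t$. Let $\mathcal V$ be the span of the $Y_\a$ with
$\la_\a\geq t$. For every other index we have $q_\a=0$. Hence each element of
$\mathcal V^\perp$ commutes with each element of $\mathcal V$. Let $E$ be an
eigenspace of $Y_N$. It is a proper subspace, and it is preserved by $\mathcal V$.
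Therefore the matrices $x\otimes y+y\otimes x$ with $x\in E$, $y\in E^\perp$ lie in
$\mathcal V^\perp$. A matrix which preserves $E$ and $E^\perp$ and commutes with
all of these is scalar. So $\mathcal V=0$, a contradiction.

Thus $\la_2=\cdots=\la_N=t$, and $q_1=\la_1+nt$. Using \eqref{simons},
\eqref{traces} and $\k=n$, we get
$$
0=\sum_\a\la_\a q_\a-\k s=(\la_1-t)(q_1-s)=(\la_1-t)(n+1-N)t .
$$
Since $N>n+1$, we conclude that $\la_1=t=\f n{n+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $B=0$, then $M$ is a great sphere. Otherwise Lemma \ref{lem:spectra} leaves two
cases.

In the first case, the values of $B$ span a parallel line subbundle of the normal
bundle. By Erbacher's reduction theorem \cite{E}, $M$ lies in a totally geodesic
$S^{n+1}$. A minimal hypersurface of $S^{n+1}$ with $|B|^2\equiv n$ is locally a
generalized Clifford torus \cite{C-D-K,L}. By completeness, $M$ covers this torus.

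In the second case, the Gauss equations show that $M$ has constant curvature
$$
1-\f n{n+1}\Big(\f1n+\f12\Big)=\f n{2(n+1)} .
$$
Its universal covering is a round sphere, on which the eigenfunctions of eigenvalue
$n$ are the quadratic harmonics. By do Carmo--Wallach \cite{D-W}, a minimal
isometric immersion of a round sphere by quadratic harmonics is congruent to the
standard one. So $M$ covers a Veronese manifold. \qed

\begin{rem}
A Veronese manifold has $|B|^2=\f{nN}{n+1}>n$. Hence a complete minimal submanifold
with $n\geq5$ and $|B|^2\leq n$ is totally geodesic or covers a generalized Clifford
torus. For compact $M$ this is the classification of \cite{G-J-L} in these
dimensions, now obtained without computer assistance.
\end{rem}

\begin{thebibliography}{99}

\bibitem{B-E} M. Berger and D. Ebin, Some decompositions of the space of symmetric
tensors on a Riemannian manifold, J. Differential Geom. 3 (1969), 379--392.

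\bibitem{C-G} J. Cheeger and D. Gromoll, The splitting theorem for manifolds of
nonnegative Ricci curvature, J. Differential Geom. 6 (1971), 119--128.

\bibitem{C-X} Q. Chen and S. Xu, Rigidity of compact minimal submanifolds in a unit
sphere, Geom. Dedicata 45 (1993), 83--88.

\bibitem{C-D-K} S. S. Chern, M. do Carmo and S. Kobayashi, Minimal submanifolds of a
sphere with second fundamental form of constant length, in: Functional Analysis and
Related Fields, Springer, 1970, 59--75.

\bibitem{D-W} M. do Carmo and N. Wallach, Minimal immersions of spheres into
spheres, Ann. of Math. 93 (1971), 43--62.

\bibitem{E} J. Erbacher, Reduction of the codimension of an isometric immersion,
J. Differential Geom. 5 (1971), 333--340.

\bibitem{G-J-L} J. Ge, K. Jia and F. Li, The sharp first gap for minimal
submanifolds in spheres, arXiv:2611.08126.

\bibitem{L} H. B. Lawson, Local rigidity theorems for minimal hypersurfaces,
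Ann. of Math. 89 (1969), 187--197.

\bibitem{Lei} L. Lei, Rigidity of minimal submanifolds in spheres of higher
codimension, arXiv:2609.04393.

\bibitem{L-L} A.-M. Li and J.-M. Li, An intrinsic rigidity theorem for minimal
submanifolds in a sphere, Arch. Math. 58 (1992), 582--594.

\bibitem{L-Z} F. Li and Y. Zhao, A curvature gap for minimal submanifolds in
spheres, arXiv:2608.16095.

\bibitem{L-Y1} H. Liu and L. Yang, An optimal pinching theorem on compact minimal
submanifolds in the Euclidean spheres via eigenvalues of fundamental matrices,
arXiv:2609.26309.

\bibitem{L-Y2} H. Liu and L. Yang, An optimal pinching theorem on compact minimal
submanifolds in the Euclidean spheres via eigenvalues of fundamental matrices II,
arXiv:2610.11485.

\bibitem{Lu} Z. Lu, Normal scalar curvature conjecture and its applications,
J. Funct. Anal. 261 (2011), 1284--1308.

\bibitem{L-S-Y} Y. Luo, L. Sun and J. Yin, A sharp pinching theorem for closed
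minimal Legendrian submanifolds in the unit sphere, arXiv:2610.18536.

\bibitem{O} T. Otsuki, Minimal hypersurfaces in a Riemannian manifold of constant
curvature, Amer. J. Math. 92 (1970), 145--173.

\bibitem{R} S. Rosset, Normalized symmetric functions, Newton's inequalities and a
new set of stronger inequalities, Amer. Math. Monthly 96 (1989), 815--819.

\bibitem{S} J. Simons, Minimal varieties in Riemannian manifolds, Ann. of Math. 88
(1968), 62--105.

\bibitem{Sm} G. Smith, An Arzela--Ascoli theorem for immersed submanifolds,
Ann. Fac. Sci. Toulouse Math. 16 (2007), 817--866.

\bibitem{X-Z} H. Xu and E. Zhao, The pinching constant for closed minimal
submanifolds of high codimension in the sphere, arXiv:2609.04631.

\end{thebibliography}

\end{document}
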